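\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\newcommand{\RationalStatement}{Let $X\subset S_1\times S_2$ be a smooth
hypersurface both of whose projections are conic bundles. Then $X$ is rational
and algebraically elliptic, unless $S_1=S_2=\PP^2$ and $X$ has bidegree $(2,2)$.}
\newcommand{\HypersurfaceStatement}{Every smooth hypersurface of bidegree
$(2,2)$ in $\PP^2\times\PP^2$ is an algebraically elliptic Fano threefold.
These hypersurfaces form a dense open subset of $|\OO(2,2)|$, and a very
general one is stably irrational.}
\newcommand{\CoverStatement}{The double cover $X_B$ is algebraically elliptic
whenever $S_B$ is smooth. If $B$ is general, then $S_B$ is smooth and
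$\Delta_f$, $\Delta_g$ are smooth plane sextics. If $B$ is very general, then
$X_B$ is stably irrational.}

\title[Two conic bundles and curves of genus one]{Algebraic ellipticity of
threefolds with two conic bundles via curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Zaidenberg's theorem on the algebraic ellipticity of
threefolds with two conic bundle structures. Both cases of Mori--Mukai
family~$2.6$ are treated by one construction: reflection on a curve of genus
one joining two points. It applies at every point of every smooth member, so
the generality assumptions of the original theorem can be dropped. For the
remaining hypersurfaces in products of rational surfaces, we deduce
rationality from the cone theorem for surfaces.
\end{abstract}
\maketitle

\section*{Introduction}
All varieties are defined over $\CC$. Following Gromov \cite{Gro}, we call a
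smooth variety $X$ algebraically elliptic if some algebraic vector bundle $E$
on $X$ admits a morphism $E\to X$ that is the identity on the zero section and
is submersive at the origin of each fiber. By a theorem of Banecki
\cite[Corollary~1.9]{Ban}, all smooth projective rational varieties have this
property. Irrational examples occur among cubic hypersurfaces \cite{KZcubic},
quartic double spaces \cite{DKZa}, double covers of $(\PP^1)^3$ \cite{DKZb},
and Verra and Gushel--Mukai fourfolds \cite{Zb}. In \cite{Za}, Zaidenberg
added the general Fano threefolds of family~$2.6$ of \cite{MM} to this list.

This family has two parts. The first consists of the smooth hypersurfaces of
bidegree $(2,2)$ in $\PP^2\times\PP^2$. To describe the second, let
$F\subset P\times P^\vee$ be the variety of incident pairs of a point and a
line of the plane $P=\PP^2$. A section $B$ of $\OO_F(2,2)$ with zero divisor
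$S_B$ defines a double cover $\pi:X_B\to F$ with equation $w^2=B$. We write
$f:X_B\to P$ and $g:X_B\to P^\vee$ for the induced maps, and $\Delta_f$,
$\Delta_g$ for their discriminants. A very general threefold of the first kind
is stably irrational by B\"ohning and Graf von Bothmer
\cite[Theorem~1.1]{BB}. The same holds for the second kind by Hassett and
Tschinkel \cite[\S7.2]{HT}.

As in \cite{Za}, a conic bundle is a flat projective morphism with smooth
general fiber, each geometric fiber of which is isomorphic as a scheme to a
plane conic.

\begin{mainresult}\label{main}
Let $S_1$ and $S_2$ be smooth projective rational surfaces. Every smooth
hypersurface in $S_1\times S_2$ both of whose projections are conic bundles is
algebraically elliptic. In more detail, we have the following.
\begin{enumerate}
\item \RationalStatement
\item \HypersurfaceStatement
\item \CoverStatement
\end{enumerate}
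\end{mainresult}

This contains the main theorem of \cite{Za}; note that (1) includes the
bidegrees $(1,n)$ and $(n,1)$. In \cite{Za}, ellipticity is proved for a
general hypersurface in (2), and for smooth sextic discriminants in (3).

A local spray at $x\in X$ will mean a morphism $s:U\times\Aff^1\to X$, where
$U$ is a Zariski neighborhood of $x$, such that $s(u,0)=u$ for all $u\in U$.
Its velocity is $\partial_\tau s(x,\tau)|_{\tau=0}\in T_xX$. We rely on the
following form of Gromov's localization principle
\cite[Lemma~2.5]{KZcubic}, see also \cite{KZ}: \emph{a smooth variety $X$ is
algebraically elliptic if, for each $x\in X$, the velocities of the local
sprays at $x$ span $T_xX$.}

In \cite{Za} the sprays are built along conics and then transported by
fiberwise reflections. This works at points where one of the two conics is
smooth. The transport method of the later paper \cite{Zb} also starts from
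smooth points of fibers. Points of $X_B$ that are singular on both conics are
treated in \cite{Za} separately, using a family of quartic del Pezzo surfaces
and weak approximation.

We use instead the curves $f^{-1}(\ell)\cap g^{-1}(m)$, where $f,g$ are the two
conic bundles and $\ell,m$ are lines in their bases. Two general points $c,u$
lie on exactly one such curve, and it has genus one. Hence we can reflect $u$
in $c$ by the rule $u\mapsto 2c-u$. In Section~\ref{sec:curves} we show that
$X$ is algebraically elliptic as soon as each of its points lies on a smooth
curve of this kind. Sections~\ref{sec:hyp} and~\ref{sec:cover} check this
condition by Bertini arguments.

The passage from reflections to sprays is due to others. Moving involutions
were used by Kaliman and Zaidenberg for cubics \cite{KZcubic}. Dvorsky,
Kaliman and Zaidenberg turned the method into a criterion
\cite[Proposition~2.3]{DKZa} and applied it to reflections on the genus one
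curves lying over lines in a quartic double space \cite[\S3]{DKZa}.
Subsections~\ref{sub:refl} and~\ref{sub:sprays} adapt their arguments, with
full proofs. Our contribution is the observation that two conic bundles
provide a suitable family of curves through every point.

Part (1) is proved in Section~\ref{sec:rat}. There a standard extremal ray
argument replaces the lattice and $\Delta$-genus computations of \cite{Za};
the last step is taken from that paper. As in \cite{Za}, Banecki's theorem is
quoted for the ellipticity in (1), and \cite{BB,HT} for stable irrationality.

\smallskip
\noindent\textbf{AI disclosure.} This note was written by an AI model.

\section{Two conic bundles and curves of genus one}\label{sec:curves}

Let $X$ be a smooth projective threefold with conic bundles $f:X\to P_1$ and
$g:X\to P_2$ over two projective planes. For lines $\ell\subset P_1$ and
$m\subset P_2$, consider the scheme
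\[
 \Gamma_{\ell,m}=f^{-1}(\ell)\cap g^{-1}(m).
\]

\begin{theorem}\label{thm:criterion}
Suppose that each point of $X$ lies on some $\Gamma_{\ell,m}$ that is a smooth
connected curve of genus one. Then $X$ is algebraically elliptic.
\end{theorem}

\subsection{The family of curves}
The first lemma will be used to check the hypothesis. We write $C_x$ and $D_x$
for the fibers of $f$ and $g$ through a point $x$.

\begin{lemma}\label{lem:bertini}
Fix $x\in X$. For general lines $\ell\ni f(x)$ and $m\ni g(x)$, the scheme
$\Gamma_{\ell,m}$ is smooth of dimension one outside $C_x\cup D_x$.
\end{lemma}
\begin{proof}
Projecting the planes from $f(x)$ and $g(x)$, we get a morphism
$X\setminus(C_x\cup D_x)\to\PP^1\times\PP^1$ with fibers
$\Gamma_{\ell,m}\setminus(C_x\cup D_x)$. Apply generic smoothness.
\end{proof}

For the rest of this section we assume the hypothesis of
Theorem~\ref{thm:criterion}. Let $G\subset P_1^\vee\times P_2^\vee$ be the set
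of pairs $(\ell,m)$ for which the two local equations of $\Gamma_{\ell,m}$
have independent differentials at all of its points. Since $X$ is projective,
$G$ is open, and the $\Gamma_{\ell,m}$ form a smooth projective family over
$G$. The base is connected and some fiber is a connected curve of genus one,
so all fibers are such curves. A conic contains no curve of genus one. Hence
\begin{equation}\label{eq:onto}
 f(\Gamma_{\ell,m})=\ell\quad\text{and}\quad g(\Gamma_{\ell,m})=m
 \qquad\text{for }(\ell,m)\in G.
\end{equation}

\begin{lemma}\label{lem:unirational}
The threefold $X$ is unirational.
\end{lemma}
\begin{proof}
This is the classical argument of Enriques. For a general line $\ell$, the
surface $S=f^{-1}(\ell)$ is smooth and irreducible by Bertini's theorem. It is
a conic bundle over $\ell$, hence rational by Tsen's theorem. By
\eqref{eq:onto}, $g(S)$ contains a general line, so $S$ dominates $P_2$. The
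generic fiber of $g$ is a smooth conic that acquires a point over $\CC(S)$.
Therefore the component of $S\times_{P_2}X$ dominating $S$ is birational to
$S\times\PP^1$, and it dominates $X$.
\end{proof}

\subsection{Reflections}\label{sub:refl}
Let $\Omega_0\subset X\times X$ be the open set of pairs $(c,u)$ such that
$f(c)\ne f(u)$, $g(c)\ne g(u)$, and the lines
\[
 \ell=\overline{f(c)f(u)},\qquad m=\overline{g(c)g(u)}
\]
satisfy $(\ell,m)\in G$. For such a pair put $\Gamma(c,u)=\Gamma_{\ell,m}$.
These curves form a smooth projective family over $\Omega_0$, with two
sections given by $c$ and $u$. With $c$ as zero section, the family is a group
scheme \cite[Theorem~2.1.2]{KaMa}. The inverse of the section $u$ gives a
morphism $\Omega_0\to X$, $(c,u)\mapsto r_c(u)$, characterized by the linear
equivalence
\begin{equation}\label{eq:reflection}
 u+r_c(u)\sim 2c\qquad\text{on }\Gamma(c,u).
\end{equation}
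Let $\Omega$ be the open set of $(c,u)\in\Omega_0$ such that
$(c,r_c(u))\in\Omega_0$.

\begin{lemma}\label{lem:reflection}
The maps $r_c$ have the following properties.
\begin{enumerate}
\item For $c\in X$, the map $r_c$ is an involution of the open set
$\Omega_c=\{u\in X\mid(c,u)\in\Omega\}$.
\item For every $x\in X$, the morphism $c\mapsto r_c(x)$ from
$\{c\in X\mid(c,x)\in\Omega\}$ to $X$ has dense image.
\end{enumerate}
\end{lemma}
\begin{proof}
We shall use the following consequence of the definitions. If $(\ell,m)\in G$
and two points $c,u\in\Gamma_{\ell,m}$ have distinct images under both $f$ and
$g$, then $(c,u)\in\Omega_0$ and $\Gamma(c,u)=\Gamma_{\ell,m}$. In particular,
$\Gamma(c,r_c(u))=\Gamma(c,u)$ for $(c,u)\in\Omega$. Now (1) follows from the
symmetry of \eqref{eq:reflection}.

To prove (2), let $\Gamma$ be any curve of the family over $G$ passing through
$x$; at least one exists by hypothesis. Take $x$ as the origin of $\Gamma$,
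and let $[2]:\Gamma\to\Gamma$ be the doubling map. For $c\in\Gamma$ we have
$x+[2]c\sim2c$. Thus $(c,x)\in\Omega$ and $r_c(x)=[2]c$, provided that
\[
 f(c)\notin\{f(x),f([2]c)\}\quad\text{and}\quad
 g(c)\notin\{g(x),g([2]c)\}.
\]
These conditions exclude only finitely many $c$. Indeed, $f|_\Gamma$ is
nonconstant by \eqref{eq:onto}, and it differs from $f\circ[2]$, whose degree
is four times as large. The same applies to $g$.

Since $[2]$ is surjective, the closure of the image in (2) contains every such
curve $\Gamma$. It therefore contains the open set
$\{c\mid(c,x)\in\Omega_0\}$, which we have just seen to be nonempty.
\end{proof}

\subsection{Sprays}\label{sub:sprays}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We follow \cite[Proposition~2.3]{DKZa}. By Lemma~\ref{lem:unirational} there
is a dominant rational map $\varphi:\PP^3\dashrightarrow X$. Consider
\[
 \Psi:\PP^3\times X\dashrightarrow X,\qquad \Psi(t,u)=r_{\varphi(t)}(u).
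\]
The source is smooth and the target is projective, so the indeterminacy locus
$Z$ of $\Psi$ has codimension at least two. Hence
$Z_y=\{t\mid(t,y)\in Z\}$ has dimension at most one for all $y$ in a dense
open set $X^\circ\subset X$.

Fix $x\in X$. The rational map $e(t)=r_{\varphi(t)}(x)$ is dominant by
Lemma~\ref{lem:reflection}(2). For a general $t_0\in\PP^3$, the point
$c=\varphi(t_0)$ is therefore defined and
\[
 (c,x)\in\Omega,\qquad y:=e(t_0)\in X^\circ,\qquad
 de_{t_0}\text{ is invertible}.
\]
The involution $r_c$ of $\Omega_c$ exchanges $x$ and $y$. In particular,
$\Psi$ is regular at $(t_0,y)$. Differentiating the identity $\Psi(t,e(t))=x$
at $t_0$, we find that
\begin{equation}\label{eq:derivative}
 \partial_t\Psi(t_0,y)=-(dr_c)_y\circ de_{t_0}:
 T_{t_0}\PP^3\longrightarrow T_xX
\end{equation}
is an isomorphism.

Since $t_0\notin Z_y$ and $\dim Z_y\le1$, a general line
$\Lambda\subset\PP^3$ through $t_0$ misses $Z_y$. As $\Lambda$ is complete,
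there is an open neighborhood $W\subset\Omega_c$ of $y$ such that
$\Lambda\times W$ misses $Z$. Choose an open embedding
$\lambda:\Aff^1\to\Lambda$ with $\lambda(0)=t_0$. Then
\[
 s:r_c(W)\times\Aff^1\longrightarrow X,\qquad
 s(u,\tau)=\Psi\bigl(\lambda(\tau),r_c(u)\bigr)
\]
is a morphism with $s(u,0)=r_c(r_c(u))=u$. It is a local spray at $x$, and its
velocity spans the image of $T_{t_0}\Lambda$ under \eqref{eq:derivative}.
Three general lines give three velocities spanning $T_xX$. The localization
principle completes the proof.
\end{proof}

\section{Hypersurfaces of bidegree $(2,2)$}\label{sec:hyp}

\begin{theorem}[Theorem~\ref{main}(2)]\label{thm:hyp}
\HypersurfaceStatement
\end{theorem}

Let $X=\{\Phi=0\}\subset P_1\times P_2$ be smooth of bidegree $(2,2)$, with
projections $f$ and $g$. No form $\Phi(a,\cdot)$ vanishes identically.
Otherwise the two derivatives of $\Phi$ along $P_1$ at $a$, which are
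quadratic forms on $P_2$, would have a common zero, and this would be a
singular point of $X$. So all fibers of $f$, and likewise of $g$, are plane
conics. Both maps are flat, being equidimensional morphisms of smooth
varieties, and their general fibers are smooth. Thus they are conic bundles.

\begin{lemma}\label{lem:hyp}
Let $x=(a,z)\in X$. For general lines $\ell\ni a$ and $m\ni z$, the scheme
$\Gamma_{\ell,m}$ is a smooth connected curve of genus one.
\end{lemma}
\begin{proof}
The scheme $\Gamma_{\ell,m}$ is cut out on $\ell\times m$ by a form of
bidegree $(2,2)$, so it suffices to show that it is a smooth curve. This fails
at a point $y\in\Gamma_{\ell,m}$ exactly when $d\Phi_y$ vanishes on
$T_y(\ell\times m)$. By Lemma~\ref{lem:bertini} and symmetry, we need only
consider $y\in C_x$.

Since $d\Phi_x\ne0$, failure at $y=x$ is excluded for general $\ell,m$.
Suppose that it occurs at $y=(a,z')\in C_x$ with $z'\ne z$. Then
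$m=\overline{zz'}$. Write $d\Phi_y=(\alpha,\beta)$ according to the two
factors. If $\alpha\ne0$, then $T_a\ell=\ker\alpha$, so $y$ determines both
$\ell$ and $m$. Since $C_x$ is a curve, such pairs $(\ell,m)$ form a set of
dimension at most one. If $\alpha=0$, then $\beta\ne0$, so the conic $C_x$ is
smooth at $y$ and $m$ is its tangent line there. Only finitely many lines
through $z$ are tangent to a given conic at a smooth point. A general pair
$(\ell,m)$ varies in two parameters and avoids both possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Ellipticity follows from Lemma~\ref{lem:hyp} and Theorem~\ref{thm:criterion}.
The class $-K_X=\OO_X(1,1)$ is ample, and the smooth members of $|\OO(2,2)|$
form a dense open set by Bertini's theorem. The assertion on stable
irrationality is \cite[Theorem~1.1]{BB}.
\end{proof}

\section{Double covers of the variety of flags}\label{sec:cover}

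\begin{theorem}[Theorem~\ref{main}(3)]\label{thm:cover}
\CoverStatement
\end{theorem}

For $b\in P$, let $b^\perp\subset P^\vee$ be the pencil of lines through $b$,
and let $B_b$ be the binary quadratic form obtained by restricting $B$ to
$\{b\}\times b^\perp$. The fiber $f^{-1}(b)$ is the plane conic $w^2=B_b$, and
the fibers of $g$ have a symmetric description. If $S_B$ is smooth, then so is
$X_B$, and $f,g$ are conic bundles as in Section~\ref{sec:hyp}.

\begin{lemma}\label{lem:cover}
Let $S_B$ be smooth, and let $x\in X_B$ lie over $(b,L)\in F$. For general
lines $\ell\subset P$ through $b$ and $m\subset P^\vee$ through $L$, the
scheme $\Gamma_{\ell,m}$ is a smooth connected curve of genus one.
\end{lemma}
\begin{proof}
We have $\Gamma_{\ell,m}=\pi^{-1}(R)$, where $R=F\cap(\ell\times m)$. Assume
that $\ell\ne L$ and $m\ne b^\perp$. Then $R$ meets each of
$\{b\}\times P^\vee$ and $P\times\{L\}$ only at $(b,L)$. In particular, $R$ is
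a curve of bidegree $(1,1)$ on $\ell\times m$ that passes through $(b,L)$ and
contains neither ruling through this point. Hence $R$ is smooth and rational.

By Lemma~\ref{lem:bertini}, it remains to check smoothness of
$\Gamma_{\ell,m}$ over $(b,L)$. This is clear if $(b,L)\notin S_B$. Otherwise
we need $R$ to be transverse to $S_B$ at $(b,L)$, which is an open condition
on $(\ell,m)$. A general vector $(\xi,\eta)\in T_{(b,L)}F$ is not tangent to
$S_B$, and its components are not tangent to $L$ and $b^\perp$, respectively.
Taking for $\ell$ and $m$ the lines tangent to $\xi$ and $\eta$, we obtain a
curve $R$ as above that is tangent to $(\xi,\eta)$. So the condition holds for
some pair, and hence for a general one.

Thus $\Gamma_{\ell,m}$ is a smooth double cover of $R\simeq\PP^1$. Since $B$
has degree four on $R$, there are four branch points, and the genus is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
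If $S_B$ is smooth, Lemma~\ref{lem:cover} and Theorem~\ref{thm:criterion} show
that $X_B$ is algebraically elliptic. Stable irrationality for very general
$B$ is proved in \cite[\S7.2, after Lemma~7]{HT}.

The assertions on a general $B$ are standard; compare \cite[\S2.1]{Za}. The
surface $S_B$ is smooth by Bertini's theorem. The linear forms on the lines
$b^\perp$ make up the bundle $\mathcal V=\OO_P^{\oplus3}/\OO_P(-1)$. So
$b\mapsto B_b$ is a section of
$\mathcal E=\operatorname{Sym}^2\mathcal V\otimes\OO_P(2)$, and its
discriminant, which defines $\Delta_f$, is a section of
$(\det\mathcal V)^{\otimes2}\otimes\OO_P(4)=\OO_P(6)$. Every quadratic form on
$b^\perp$ occurs as some $B_b$, so the evaluation map
\[
 P\times H^0(F,\OO_F(2,2))\longrightarrow\mathcal E,\qquad (b,B)\longmapsto B_b,
\]
is smooth. The zero section of $\mathcal E$ has codimension three, so a
general $B$ has $B_b\ne0$ for all $b$. Away from the zero section, the
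discriminant defines a smooth divisor in $\mathcal E$. Its preimage under
evaluation is smooth, and $\Delta_f$ is the fiber of this preimage over $B$.
By generic smoothness, $\Delta_f$ is a smooth sextic for general $B$. The case
of $\Delta_g$ is symmetric.
\end{proof}

\section{Hypersurfaces in other products of rational surfaces}\label{sec:rat}

\begin{theorem}[Theorem~\ref{main}(1)]\label{thm:rat}
Let $S_1$ and $S_2$ be smooth projective rational surfaces.
\RationalStatement
\end{theorem}

We use Mori's description of extremal rays on a smooth projective surface $S$
\cite[Theorems~1.24 and~1.28]{KM}. If $C$ is nef and $K_S+C$ is not, then
$K_S+C$ is negative on a $(-1)$-curve, on a fiber of a $\PP^1$-bundle
structure on $S$, or on a line in $S=\PP^2$.

\begin{lemma}\label{lem:adjunction}
Let $C$ be a smooth rational nef curve on a smooth projective rational surface
$S$. Then either $C\cdot H=1$ for some divisor $H$, or
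$\OO_S(C)\simeq\sigma^*\OO_{\PP^2}(2)$ for some birational morphism
$\sigma:S\to\PP^2$.
\end{lemma}
\begin{proof}
We argue by induction on the Picard number. Since $(K_S+C)\cdot C=-2$, there
is a curve $E$ of one of the three types above with $C\cdot E<-K_S\cdot E$.

If $E$ is a $(-1)$-curve, then $C\cdot E=0$, so $E$ is disjoint from $C$.
Contract $E$. The image of $C$ satisfies the hypotheses and pulls back to $C$,
so the induction hypothesis applies. If $E$ is a fiber of a $\PP^1$-bundle,
then either $C\cdot E=1$ and we take $H=E$, or $C$ is a fiber and we take for
$H$ a section. If $S=\PP^2$, then $C$ is a line or a conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
As the surfaces are rational, $\OO(X)=A_1\boxtimes A_2$ with
$A_i\in\operatorname{Pic}S_i$. The fibers of $X\to S_1$ are curves in $|A_2|$,
and a general one is smooth and rational. No point of $S_2$ lies on all of
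them, because $X\to S_2$ has one-dimensional fibers. Hence $A_2$ is nef and
Lemma~\ref{lem:adjunction} applies to it. The same holds for $A_1$.

Suppose that $A_2\cdot H=1$ for some divisor $H$ on $S_2$. Then the generic
fiber of $X\to S_1$ carries a line bundle of degree one, so it is a projective
line over $\CC(S_1)$. Thus $X$ is rational, and it is algebraically elliptic
by \cite[Corollary~1.9]{Ban}. The same argument works for $A_1$.

Otherwise $A_i=\sigma_i^*\OO(2)$ for birational morphisms
$\sigma_i:S_i\to\PP^2$, and the equation of $X$ is the pullback of a form
$\Phi(a,z)$ of bidegree $(2,2)$. We show, as in \cite[\S3]{Za}, that both
$\sigma_i$ are isomorphisms. Suppose that $\sigma_2$, say, contracts a curve
$E$ to a point $o$. The forms $\Phi(a,o)$ and $\det\Phi(a,\cdot)$ in $a$ have
a common zero $a_0\in\PP^2$. The fiber of $X\to S_1$ over a point of
$\sigma_1^{-1}(a_0)$ is the zero scheme of $\sigma_2^*\Phi(a_0,\cdot)$. As
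this fiber is a curve, $\Phi(a_0,\cdot)$ is nonzero. It is thus a product of
two linear forms, at least one of which vanishes at $o$. The fiber contains
the strict transforms of the two lines together with $E$, so it has at least
three components counted with multiplicity. This is impossible for a plane
conic. Hence $S_1=S_2=\PP^2$ and $X$ has bidegree $(2,2)$.
\end{proof}

Theorems~\ref{thm:rat} and~\ref{thm:hyp} together give the first assertion of
Theorem~\ref{main}, whose proof is now complete.

\end{document}
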